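\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Irreducibility by multiplication]
{Perfect representations of double affine Hecke algebras:
irreducibility by multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Rad}{\mathit{Rad}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\vth}{\vartheta}
\def\HH{\mbox{${\mathcal H}$\kern-5.2pt${\mathcal H}$}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

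\begin{document}
\maketitle
{\small
\tableofcontents
}

This paper gives a short proof of Cherednik's irreducibility theorem
\cite[Theorem 5.1]{C4}. Let $\V$ be the polynomial representation of
the double affine Hecke algebra (DAHA), and let $\Rad$ be the radical
of its duality pairing. The theorem states that, for arbitrary nonzero
$q,t$, the module $\V/\Rad$ is irreducible if it is finite dimensional
and $\Rad$ is invariant under the automorphism $\tau_-$. It also gives
two criteria for this invariance.

We prove the irreducibility and the criterion at roots of unity in
full generality. The other criterion asserts that $\Rad$ is
$\tau_-$-invariant whenever $q$ is not a root of unity. This is
{\em false} for certain $t$. We give a counterexample, and we prove
the assertion under a condition which the argument of \cite{C4} also
requires.

\smallskip
The proof of irreducibility uses the fact that $\V$ is a ring. Its
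submodules are ideals, and $\Rad$ is the largest submodule inside the
maximal ideal $\mm$ of the point $q^{-\rho_k}$. After a twist by
$\tau_-$, the pairing of two polynomials depends only on their
product. So the product of two orthogonal submodules lies in
$\Rad\subset\mm$. {\em Since $\mm$ is prime}, one of them lies in
$\mm$, hence in $\Rad$. In finite dimension, this is the
irreducibility.

\medskip
{\bf Earlier work.}
Semisimple perfect representations were treated in \cite{C3}. The
proof in \cite{C4}, the simplest one we know, first constructs
$\tau_+$ and the Fourier transform $\sigma$ on $\V/\Rad$, that is, a
projective action of $PSL(2,\Z)$. It then twists the pairing by
$\sigma$, identifies the resulting anti-involution, and compares
$Y$-eigenvalues by means of a multiplicity one lemma. Our proof of
irreducibility needs no action of $\tau_+$ or $\sigma$ on the
quotient, no multiplicity one lemma, and no eigenvectors or
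generalized eigenspaces. Of the relations behind the
$PSL(2,\Z)$-action it keeps one identity, Lemma \ref{FIXED}, which is
equivalent to $\sigma(X_b)=Y_b^{-1}$ and is checked here directly.

The product formula (\ref{product}) for the twisted pairing is not
new. It is an algebraic form of Cherednik's difference
Macdonald--Mehta identities \cite{C2}, and a version of it appears in
\cite[(5.45)]{CD} in connection with Hopf links. Our contribution is
the deduction of irreducibility from it.

\medskip
{\bf Rational limit.}
For the rational DAHA, the twisted pairing corresponds to the Gaussian
inner product; see \cite[Section 4.4]{ES}. The ring structure is known
to be related to irreducibility there: for real reflection groups, a
finite dimensional quotient of the polynomial representation is
irreducible exactly when it is Gorenstein
(\cite[Proposition 1.13]{BEG}, \cite[Theorem 2.2]{CE}). Those proofs
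use the grading and the action of $SL(2,\C)$.

\medskip
{\bf The invariance of the radical.}
In \cite[Proposition 3.2]{C4}, the operator $\tau_-$ is expressed for
$0<q<1$ as a theta series in $Y$ divided by the constant
$$
C=\sum_{b\in B} q^{(b,b)/2+(b,\rho_k)}.
$$
This constant can vanish, and the conclusion can then fail. For the
root system $B_2$ with $t_{\rm sht}=-q^{-1}$ and $t_{\rm lng}=q^{-1}$,
the module $\V/\Rad$ is finite dimensional and {\em reducible}, even
for transcendental $q$ (Section \ref{EXAMPLE}).

We prove the invariance under condition $(*)$ of Section \ref{ACTION},
which says that the Gaussian is single-valued on the orbit of
$q^{-\rho_k}$. It holds whenever $C\neq0$. It also holds for all
rational $k$ if $q$ is not a root of unity, and for any given complex
$k$ if $q$ is generic. The proof shows that $\tau_-$ is adjoint to
multiplication by an invertible function. It involves no Macdonald
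polynomials, no questions of convergence, and no deformation of the
parameters.

The standard facts about DAHA that we use are stated in Section
\ref{DAHA}. No result of \cite{C4} is assumed.

\medskip
\section{Affine Weyl groups}
Let $R\subset\R^n$ be a reduced irreducible root system with Weyl
group $W$, simple roots $\al_1,\dots,\al_n$, root lattice $Q$ and
weight lattice $P$. Put $\nu_\al=(\al,\al)/2$, with $\nu_\al=1$ for
short roots. The short roots generate $Q$, and exactly one of them,
$\vth$, is dominant. We fix a lattice $B$ with $Q\subset B\subset P$.
It is generated by $Q$ and the minuscule weights $\om_r$ that it
contains; only these $\om_r$ will be considered. See \cite{B}.

For $b\in B$, let $u_b\in W$ be the shortest element such that
$b_-=u_b(b)$ is antidominant. The group $\hW=B\rtimes W$ is generated
by the simple reflections $s_1,\dots,s_n$, the reflection
$s_0=\vth s_\vth$, and the elements $\pi_r=\om_ru_r^{-1}$, where
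$u_r=u_{\om_r}$.

\smallskip
{\bf The torus.}
Fix a nonzero value of $\log q$ and numbers $k_\al\in\C$ depending
only on $\nu_\al$. Set
$$
t_\al^{1/2}=q^{\nu_\al k_\al/2},\quad t_i=t_{\al_i},\quad t_0=t_\vth,
\quad \rho_k=\frac12\sum_{\al>0}k_\al\al .
$$
All nonzero complex values of $q,t$ and of their fractional powers
arise in this way.

The ring $\V=\C[X_b,\,b\in B]$ consists of the regular functions on
the torus ${\rm Hom}(B,\C^*)$. We write the points of the torus as
$q^z$, where $z\in\C^n$ and $X_b(q^z)=q^{(b,z)}$. The element
$bw\in\hW$ takes $q^z$ to $q^{b+w(z)}$. On functions this gives
\begin{equation}\label{weyl}
b(X_a)=q^{-(a,b)}X_a,\qquad
s_i(X_a)=X_aX_{\al_i}^{-(a,\al_i^\vee)}\quad(0\le i\le n),
\end{equation}
where $X_{\al_0}=qX_\vth^{-1}$ and $\al_0^\vee=-\vth$. Finally, let
$$
o=q^{-\rho_k},\qquad \mm=\{f\in\V\mid f(o)=0\}.
$$
One has $X_{\al_i}(o)=t_i^{-1}$ for $i>0$.

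\medskip
\section{Double Hecke algebras}\label{DAHA}
Let $\HH$ be the DAHA of $R$ and $B$ over $\C$; it is denoted by
$\HH^\flat$ in \cite{C4}. Its generators are $X_b$ ($b\in B$), $\pi_r$
and $T_0,\dots,T_n$. The $T_i$ satisfy the braid relations and
$T_i-T_i^{-1}=t_i^{1/2}-t_i^{-1/2}$, and $T_w$ denotes their product
along a reduced word of $w\in W$. The following three facts hold for
all nonzero $q,t$; see \cite{C1,C3} and \cite[Chapter 3]{C5}.

\smallskip
(a) {\em The PBW theorem.} There are elements $Y_b\in\HH$ ($b\in B$)
such that $Y_{a+b}=Y_aY_b$, $\ Y_{\om_r}=\pi_rT_{u_r}$,
$\ Y_\vth=T_0T_{s_\vth}$, and
\begin{equation}\label{tyt}
T_i^{-1}Y_bT_i^{-1}=Y_{s_i(b)}\quad\text{if }\ i>0,\ (b,\al_i^\vee)=1.
\end{equation}
The products $X_aT_wY_b$ ($a,b\in B$, $w\in W$) form a basis of $\HH$.

\smallskip
(b) {\em The polynomial representation.} The algebra $\HH$ acts in
$\V$: the $X_b$ by multiplication, the $\pi_r$ as elements of $\hW$,
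and
\begin{equation}\label{demazure}
T_i=t_i^{1/2}+A_i\,(s_i-1),\qquad
A_i=\frac{t_i^{1/2}X_{\al_i}-t_i^{-1/2}}{X_{\al_i}-1}.
\end{equation}
This module is induced from the character $T_i\mapsto t_i^{1/2}$,
$Y_b\mapsto q^{(b,\rho_k)}$ of the subalgebra spanned by the $T_wY_b$.

\smallskip
(c) {\em Automorphisms.} The algebra $\HH$ has an anti-involution
$\phi$ and an automorphism $\tau_+$ which fix $T_1,\dots,T_n$ and
satisfy
\begin{gather*}
\phi(X_b)=Y_b^{-1},\qquad \tau_+(X_b)=X_b,\\
\tau_+(\pi_r)=q^{-(\om_r,\om_r)/2}X_{\om_r}\pi_r,\qquad
\tau_+(T_0)=X_{\al_0}^{-1}T_0^{-1}.
\end{gather*}

\smallskip
The automorphism $\tau_-=\phi\tau_+\phi$ fixes all $T_wY_b$. By (b),
the rule $H(1)\mapsto\tau_-(H)(1)$ defines an invertible operator in
$\V$, again denoted by $\tau_-$. It satisfies
$\tau_-(Hf)=\tau_-(H)\tau_-(f)$, so it permutes the submodules of
$\V$. We write $f(X)$ for a polynomial $f\in\V$ regarded as an element
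of $\HH$.

\begin{lemma}\label{FIXED}
The elements $\tau_-^{-1}(X_b)\in\HH$ are fixed by $\phi$.
\end{lemma}

\begin{proof}
Let $Z_b=\tau_+^{-1}(Y_b)$. Since $\tau_-^{-1}(X_b)=\phi(Z_{-b})$, we
must show that $\phi(Z_b)=Z_b$. The $Z_b$ commute, so the $b$ with
this property form a subgroup $G\subset B$. Every $X_b^{-1}Y_b$ is
fixed by $\phi$, and so is $T_{s_\vth}$. Therefore the formulas
$$
Z_{\om_r}=q^{(\om_r,\om_r)/2}X_{\om_r}^{-1}Y_{\om_r},\qquad
Z_\vth=T_0^{-1}X_{\al_0}^{-1}T_{s_\vth}
=q^{-1}T_{s_\vth}Y_\vth^{-1}X_\vth T_{s_\vth}
$$
give $\om_r,\vth\in G$. A short positive root $\beta\ne\vth$ has
$(\beta,\al_i^\vee)=-1$ for some $i>0$. Then $s_i(\beta)$ is a higher
short root, and $Z_\beta=T_i^{-1}Z_{s_i(\beta)}T_i^{-1}$ by
(\ref{tyt}). By descending induction on the height, $G$ contains all
short positive roots. Hence $G=B$.
\end{proof}

\medskip
\section{The radical}
For $H\in\HH$, let $[H]$ be the value of the polynomial $H(1)$ at $o$.
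Then $[\phi(H)]=[H]$. Indeed, $\phi$ takes $X_aT_wY_b$ to
$X_{-b}T_{w^{-1}}Y_{-a}$, and the value is $q^{(b-a,\rho_k)}[T_w]$ for
both. The {\bf duality pairing} of \cite{C1} is
\begin{equation}\label{pairing}
\{H(1),H'(1)\}=[\phi(H)H']=[\phi(H')H].
\end{equation}
The two expressions show that it is a well defined symmetric form on
$\V$, and that
$$
\{f,g\}=\bigl(f(Y^{-1})g\bigr)(o),\qquad \{Hf,g\}=\{f,\phi(H)g\}.
$$
In particular, the orthogonal complement of a submodule is a
submodule. Let $\Rad$ be the radical of this form, and let
$\V'=\V/\Rad$.

\begin{lemma}\label{RAD}
i) The radical is the largest submodule contained in $\mm$.

ii) The form $\langle f,g\rangle=\{\tau_-^{-1}(f),\tau_-^{-1}(g)\}$
satisfies
\begin{equation}\label{product}
\langle f,g\rangle=\langle fg,1\rangle\qquad(f,g\in\V).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Rad\subset\mm$ because $\{f,1\}=f(o)$. If $M\subset\mm$ is a
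submodule, then $\{M,H(1)\}=\{\phi(H)M,1\}=0$ for all $H$. This gives
(i). By (\ref{pairing}) and Lemma \ref{FIXED},
$$
\langle f,g\rangle=\bigl[\tau_-^{-1}(f(X))\,\tau_-^{-1}(g(X))\bigr]
=\bigl[\tau_-^{-1}\bigl((fg)(X)\bigr)\bigr],
$$
which gives (ii).
\end{proof}

This is all that is needed for the irreducibility, Theorem
\ref{MAIN}(i). The next section serves only to establish the criteria
of invariance.

\medskip
\section{The action of $\tau_-$}\label{ACTION}
Assume that $q$ is not a root of unity. We consider the following
condition on the parameters:
\begin{equation}
q^{(b,b)/2-(b,\rho_k)}=1\quad\text{for all } b\in B
\text{ such that } q^{b-\rho_k}\in W(o).\tag{$*$}
\end{equation}

It holds if the $k_\al$ are rational; if they are real and
$|q|\neq1$; and, for any given complex $k_\al$, for all but countably
many $q$. Indeed, in these cases $q^{b-\rho_k}=q^{-w(\rho_k)}$ forces
$b-\rho_k=-w(\rho_k)$, and squaring gives $(b,b)/2=(b,\rho_k)$.

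It also holds if $|q|<1$ and $C\neq0$. To see this, note that
$\theta=\sum_{a\in B}q^{(a,a)/2}X_a$ is a $W$-invariant function on
the torus with $\theta(o)=C$ and
$\theta(q^{b-\rho_k})=q^{-(b,b)/2+(b,\rho_k)}C$.

\smallskip
{\bf The Gaussian.}
It is well known that $\tau_+$ is formally the conjugation by
$q^{(z,z)/2}$, which is treated in \cite{C3} as a function on the
orbit of $o$. We use germs along this orbit instead of values, so that
no semisimplicity is required.

Let $\F$ be the product, over the points $x\in\hW(o)$, of the rings of
germs of holomorphic functions at $x$. We give it the product of the
adic topologies: an element is small if it vanishes to high order on a
large finite set. By polynomial interpolation, $\V$ is dense in $\F$.

The operators (\ref{demazure}) act in $\F$, because $s_i$ fixes the
hypersurface $X_{\al_i}=1$ pointwise by (\ref{weyl}). They lower the
order of vanishing by at most one, so they are continuous. Thus the
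action of $\HH$ extends from $\V$ to $\F$ by continuity, and so does
the pairing in its second argument:
\begin{equation}\label{extended}
\{H(1),g\}=\bigl(\phi(H)g\bigr)(o)\qquad(H\in\HH,\ g\in\F).
\end{equation}

\begin{proposition}\label{GAUSS}
Under $(*)$, there is an invertible $\ga\in\F$ with values
$\ga(q^{b-w(\rho_k)})=q^{(b,b)/2-(b,w(\rho_k))}$ such that
\begin{equation}\label{adjoint}
\{\tau_-(f),g\}=\{f,\ga^{-1}g\}\qquad(f\in\V,\ g\in\F).
\end{equation}
\end{proposition}

\begin{proof}
For $\hw=bw$, put $\hw^\circ=q^{-(b,b)/2}X_b\,\hw$. By (\ref{weyl}),
these operators define another action of $\hW$ in $\F$. The stabilizer
$S\subset\hW$ of $o$ is finite, since $B$ acts freely on the torus.
Let $\delta\in\F$ have the germ $1$ at $o$ and the germ $0$ at all
other points, and set
$$
\ga=\frac1{|S|}\sum_{\hw\in\hW}\hw^\circ(\delta).
$$
At each point only $|S|$ terms are nonzero. If $bw\in S$, then $(*)$
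applies to $-b$ and gives $q^{-(b,b)/2}X_b(o)=1$. Hence $\ga(o)=1$.
Clearly $\hw^\circ(\ga)=\ga$ for all $\hw$. This yields the stated
values, so $\ga$ is invertible, and it yields
$\ga\,\hw\,\ga^{-1}=\hw^\circ$.

It follows that $\ga H\ga^{-1}=\tau_+(H)$ in $\F$ for $H=X_b$, $\pi_r$
and $T_i$ ($i>0$). The same holds for $T_0$. Indeed, write
$T_0=A_0s_0-d/(X_{\al_0}-1)$ with $d=t_0^{1/2}-t_0^{-1/2}$. Since
$s_0^\circ=X_{\al_0}^{-1}s_0$,
$$
X_{\al_0}\,\ga T_0\ga^{-1}=A_0s_0-\frac{d\,X_{\al_0}}{X_{\al_0}-1}
=T_0-d=T_0^{-1}.
$$
Therefore $\phi(\tau_-(H))=\tau_+(\phi(H))$ acts as
$\ga\,\phi(H)\ga^{-1}$ for every $H\in\HH$. Now (\ref{adjoint})
follows from (\ref{extended}) and $\ga(o)=1$.
\end{proof}

{\bf Macdonald polynomials.}
These enter the statement of the criterion at roots of unity, so we
recall them from \cite{C1}. For generic $q,t$, the $Y$-spectrum of
$\V$ is simple. The eigenvectors $E_b$ ($b\in B$) satisfy
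$$
f(Y^{-1})E_b=f(q^{b_\sharp})E_b,\qquad b_\sharp=b-u_b^{-1}(\rho_k),
$$
and contain $X_b$ with coefficient $1$. Their coefficients are
rational in the parameters. At $k=0$ they become the monomials $X_b$,
so $E_b(o)\neq0$ generically. For special $q,t$, including roots of
unity, $E_b$ means a specialization (a limit) of the generic
polynomial, if one exists.

\begin{corollary}\label{EIGEN}
For all nonzero $q,t$ for which $E_b$ exists,
\begin{equation}\label{eigen}
\tau_-(E_b)=q^{-(b_-,b_-)/2+(b_-,\rho_k)}E_b.
\end{equation}
\end{corollary}

\begin{proof}
The matrix entries of $\tau_-$ in the basis $\{X_b\}$ are Laurent
polynomials in fractional powers of $q,t$, so we may take $q,t$
generic. Then $E_b$ is an eigenvector of $\tau_-$, because $\tau_-$
commutes with the $Y$-operators. We have
$\{E_b,g\}=g(q^{b_\sharp})E_b(o)$ for $g\in\V$, hence for $g\in\F$.
So (\ref{adjoint}) with $g=1$ shows that the eigenvalue is
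$\ga(q^{b_\sharp})^{-1}$.
\end{proof}

In \cite{C4}, the term $(b_-,\rho_k)$ in this eigenvalue has the
opposite sign. That is a misprint: for $A_1$ and $b=\om_1$, one has
$E_b=X_b$ and $\tau_-(E_b)=q^{1/4}Y_b(E_b)=q^{-1/4-k/2}E_b$.

\medskip
\section{The irreducibility}

\begin{theorem}\label{MAIN}
Let $q,t$ be any nonzero parameters.

i) If $\V'=\V/\Rad$ is finite dimensional and $\Rad$ is
$\tau_-$-invariant, then $\V'$ is an irreducible $\HH$-module.

ii) If $q$ is not a root of unity and $(*)$ holds, then $\Rad$ is
$\tau_-$-invariant.

iii) For any $q$, in particular for a root of unity, $\Rad$ is
$\tau_-$-invariant if it is generated over $\HH$ by sums
$\sum c_bE_b$, in each of which the $E_b$ exist and have the same
eigenvalue (\ref{eigen}).
\end{theorem}

\begin{proof}
i) The radical of the form $\langle\ ,\ \rangle$ is $\tau_-(\Rad)$.
It is contained in $\Rad$ and has the same finite codimension, so it
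equals $\Rad$. Let $M$ be a submodule with
$\Rad\subset M\subsetneq\V$, and let $N$ be its orthogonal complement
for $\langle\ ,\ \rangle$. Then $N$ is a submodule, as $\tau_-$
permutes the submodules. Since $\dim\V'<\infty$, it is strictly larger
than $\Rad$. So $N\not\subset\mm$ by Lemma \ref{RAD}(i).

As $N$ is an ideal, (\ref{product}) gives
$\langle MN,\V\rangle=\langle M,N\V\rangle=0$. Thus
$$
MN\subset\Rad\subset\mm .
$$
The ideal $\mm$ is prime, so $M\subset\mm$. By Lemma \ref{RAD}(i)
again, $M=\Rad$.

\smallskip
ii) By density, $f\in\Rad$ if and only if $\{f,\F\}=0$. Since
$\ga^{-1}\F=\F$, formula (\ref{adjoint}) gives $\tau_-(\Rad)=\Rad$.

\smallskip
iii) By Corollary \ref{EIGEN}, each generator $f$ is an eigenvector of
$\tau_-$. Hence $\tau_-(\HH f)=\HH\,\tau_-(f)=\HH f$.
\end{proof}

The argument in (i) gives a little more. If $\tau_-(\Rad)=\Rad$, then
no two nonzero submodules of $\V'$ are orthogonal, whatever the
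dimension of $\V'$. If this dimension is finite, (\ref{product}) makes
$\V'$ a commutative Frobenius algebra.

\medskip
\section{A reducible example}\label{EXAMPLE}
We show that $(*)$ cannot be omitted from Theorem \ref{MAIN}(ii). We
do not claim that the invariance fails every time $(*)$ does.

Let $R$ be of type $B_2$, with $(\ep_i,\ep_j)=2\delta_{ij}$,
$\al_1=\ep_1-\ep_2$, $\al_2=\ep_2$ and $\vth=\ep_1$. Take $B=Q$. In
the coordinates $x_i=X_{\ep_i}$,
\begin{gather*}
X_{\al_0}=q/x_1,\qquad X_{\al_1}=x_1/x_2,\qquad X_{\al_2}=x_2,\\
s_0:x_1\mapsto q^2/x_1,\qquad s_1:x_1\leftrightarrow x_2,\qquad
s_2:x_2\mapsto 1/x_2 .
\end{gather*}

\begin{proposition}
Suppose that $q$ is not a root of unity, $t_0=t_2=-q^{-1}$ and
$t_1=q^{-1}$. Then $\V'$ has dimension $3$ and has a one-dimensional
quotient. In particular, $\V'$ is reducible and $\Rad$ is not
$\tau_-$-invariant.
\end{proposition}

\begin{proof}
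The table gives the values of $X_{\al_i}$ at $o$ and at two other
points. The values equal to $t_i^{-1}$ are boxed.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|ccc}
 & X_{\al_0} & X_{\al_1} & X_{\al_2}\\ \hline
o=(-q^2,-q) & -q^{-1} & \boxed{q} & \boxed{-q}\\
o'=(-1,-q) & \boxed{-q} & q^{-1} & \boxed{-q}\\
o''=(-q,-1) & -1 & \boxed{q} & -1
\end{array}
$$
No entry equals $1$. So at each of these points $x$,
$$
(T_if)(x)=t_i^{1/2}f(x)+A_i(x)\bigl(f(s_i(x))-f(x)\bigr),
$$
and $A_i(x)=0$ exactly in the boxed positions. In the four remaining
positions,
$$
s_0(o)=o',\qquad s_1(o')=o'',\qquad s_0(o'')=s_2(o'')=o''.
$$
Consequently the ideal $I$ of the set $\{o,o',o''\}$ and the maximal
ideal $I''$ of the point $o''$ are both submodules.

By Lemma \ref{RAD}(i), $I\subset\Rad$. Conversely, the submodule
$\Rad$ vanishes at $o$. Applying $T_0$, we see that it vanishes at
$o'$, and then, applying $T_1$, at $o''$. So $\Rad=I$, and $\V/I''$ is
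a one-dimensional quotient of $\V'$. The last claim follows from
Theorem \ref{MAIN}(i).
\end{proof}

Here $(*)$ fails for $b=-\ep_2$: the point $q^{b-\rho_k}$ equals
$s_2(o)$, while $q^{(b,b)/2-(b,\rho_k)}=-1$. Accordingly, for $|q|<1$
the constant $C$ contains the factor
$\sum_{j\in\Z}(-1)^jq^{j^2-j}=0$.

\medskip
\end{document}
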